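\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\tfrac12}
\newcommand{\bt}{\mathbf t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
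\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Fourier transforms related to the root system $(C_n^\vee,C_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-symmetric Wilson functions in any number of variables by summing a divergent bilinear series of Wilson polynomials. They are self-dual eigenfunctions of the Cherednik-type operators in the degenerate double affine Hecke algebra of type $(C_n^\vee,C_n)$. We prove inversion and Plancherel formulas for the corresponding Fourier transform. For positive weights its symmetric part is unitary and diagonalizes van Diejen's rational difference operators.
\end{abstract}

\maketitle

\section{Introduction}
The duality isomorphism of a double affine Hecke algebra exchanges multiplication operators and Cherednik operators. An integral transform that realizes this isomorphism generalizes the classical Fourier transform. For $0<q<1$, Cherednik \cite{Ch97} obtained a kernel for such a transform as a bilinear series of Macdonald polynomials, and Stokman \cite{St03} did so for the root system $(C_n^\vee,C_n)$. These series converge because their terms contain a Gaussian, which decays like $q$ raised to a quadratic form in the summation index.

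The case $q=1$ was taken up by Groenevelt \cite{Gr07} in rank 1. There the Gaussian is a product of $\Ga$-functions, and he observed that the bilinear series is no longer absolutely convergent. He built the kernel instead from the Wilson function of \cite{Gr03}, a very-well-poised ${}_7F_6$-function, and his main theorem gives the intertwining property, the inverse and the Plancherel formula for the resulting transform. In \cite{Gr09} he extended the algebra, the Wilson polynomials and the polynomial Fourier transform to rank $n$. The algebra is a rational generalized double affine Hecke algebra of Etingof, Gan and Oblomkov \cite{EGO}, and the symmetric polynomials are those of van Diejen \cite{vD99}; see also Zhang \cite{Zh05}. As far as we know, the non-polynomial kernel and its transform have so far been available only in rank 1. The multivariate functions of Geronimo and Iliev \cite{GI} and of Groenevelt and Ledoux \cite{GL} are nested products of one-variable functions, and belong to a different family of difference operators. The unitary transform of \cite{BDKK} concerns Ruijsenaars operators of type $A$.

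In this paper we prove the main theorem of \cite{Gr07} in every rank, for the five-parameter algebra (Theorem \ref{thm:main}). We show that the bilinear series is summable to an entire function on $\C^n\times\C^n$ (Theorem \ref{thm:kernel}). Multiplied by two Gaussians, this is the non-symmetric Wilson function of rank $n$. It is self-dual, it is the only joint eigenfunction within a natural growth class, and it interpolates the Wilson polynomials (Theorem \ref{thm:prop}). When the weights are positive, the symmetric transform is unitary and gives the spectral decomposition of the rational $BC_n$ operators of van Diejen, for every coupling $t>0$ (Theorem \ref{thm:unitary}). We do not obtain a closed hypergeometric formula for $n\ge2$, and our $L^2$-theorem is confined to parameters without discrete spectrum.

The formal shape of the kernel is taken from \cite{Ch97,St03,Gr07}. Two analytic results replace the explicit formulas of rank 1. The first is a bound for the Wilson polynomials that is polynomial in the degree and has exponential type less than $2\pi$ in the variables. Its proof is a discrete variant of Opdam's estimate for the non-symmetric hypergeometric function \cite[\S6]{Op95}. The second is a summation theorem. It rests on a relation between three quadratic elements of the algebra, similar to the one between the three intermediate Casimir operators in the Racah problem. It can be viewed as an algebraic form of the principle that distributions with disjoint wave front sets can be paired.

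Section \ref{sec2} recalls the algebra and establishes the relation just mentioned. Section \ref{sec3} deals with the Wilson polynomials and their growth. The series is summed in section \ref{sec4}. Section \ref{sec5} treats the Fourier transform, its symmetric part, and further properties of the Wilson function.

\section{The degenerate double affine Hecke algebra}\label{sec2}
This section fixes notation and collects the algebraic facts that we need. Those quoted without proof can be found in \cite[\S2, \S5.1]{Gr07} for $n=1$ and in \cite[\S\S2--4]{Gr09} for $n\ge2$.

\subsection{The affine Weyl group}
Let $n\ge1$. The simple roots are the affine functions
\[
a_0(x)=1-2x_1,\qquad a_i(x)=x_i-x_{i+1}\quad(0<i<n),\qquad a_n(x)=2x_n
\]
on $\C^n$. The reflection $s_0$ replaces $x_1$ by $1-x_1$, $s_i$ swaps $x_i$ and $x_{i+1}$, and $s_n$ changes the sign of $x_n$. They generate the affine Weyl group $\mathcal W$, and $s_1,\dots,s_n$ generate the finite Weyl group $W$. Let $\Sigma^+=\{x_j\pm x_k\ (j<k),\ 2x_j\}$.

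For $\mu\in\Z^n$ let $\mu^+$ be the partition in $W\mu$, and let $h_\mu$ be the shortest element of $\mathcal W$ with $h_\mu0=\mu$. We use the following standard facts \cite[Ch.~2]{Mac03}.
\begin{itemize}
\item If $s_i\mu\neq\mu$, then $h_{s_i\mu}=s_ih_\mu$. If this element is longer than $h_\mu$, then $a_i\circ h_\mu=k-\beta$ with $k\in\Z_{\ge1}$ and $\beta\in\Sigma^+$.
\item If $s_i\mu=\mu$, then $a_i\circ h_\mu=a_j$ for some $j\ge1$.
\item $h_\mu(-x)$ is the image of $\mu^++x$ under a signed permutation that sends $\mu^+$ to $\mu$, with minus signs exactly at the positions $j$ where $\mu_j\le0$.
\end{itemize}

We write $|x|$ for the Euclidean norm and $\|x\|=\sum_j|\im x_j|$. A \emph{strip} is a set $\{x\in\C^n:\max_j|\re x_j|\le M\}$. Let $\cP$ be the space of polynomials on $\C^n$. Let $\cO$ be the space of entire functions that are, on each strip, $O(e^{\kappa\|x\|})$ for some $\kappa<2\pi$. A sign $\pm$ inside a $\Ga$-function indicates the product over all choices of signs.

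\subsection{The algebra $\cH$}
Let $\bt=(t_0,u_0,t_n,u_n,t)\in\C^5$, where $t$ plays no role if $n=1$. Put
\[
(a,b,c,d)=(t_n+u_n,\ t_n-u_n,\ t_0+u_0+\hf,\ t_0-u_0+\hf),\qquad d'=1-d,
\]
and
\[
c_0(x)=\frac{(c-x_1)(d-x_1)}{1-2x_1},\quad c_i(x)=\frac{t+x_i-x_{i+1}}{x_i-x_{i+1}},\quad c_n(x)=\frac{(a+x_n)(b+x_n)}{2x_n}.
\]
With $\chi_0=t_0$, $\chi_n=t_n$ and $\chi_i=1$ for $0<i<n$, define
\[
T_i=\chi_i+c_i(x)(s_i-1),\qquad i=0,\dots,n.
\]
The algebra $\cH=\cH(\bt)$ is generated by the $T_i$ and the operators $z_j$ of multiplication by $x_j$. It acts on meromorphic functions and preserves $\cP$. By Cauchy's estimates it also preserves $\cO$. We have $T_i^2=\chi_i^2$, and
\begin{equation}\label{eq:cross}
T_i\,p(z)-(s_ip)(z)\,T_i=\big((c_i-\chi_i)(s_ip-p)\big)(z),\qquad p\in\cP.
\end{equation}
The $T_i$ satisfy the braid relations of $\mathcal W$ modulo shorter words. The operators $T_1,\dots,T_{n-1}$ generate a copy of the symmetric group $S_n$, whose transpositions we denote by $T_{jk}$.

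Set
\[
K_n=T_n,\qquad K_n^\vee=-T_n-z_n,\qquad L_1=T_0,\qquad L_1^\vee=z_1-\hf-T_0,
\]
and define $K_j,K_j^\vee,L_j,L_j^\vee$ for all $j$ by the rule $X_{j+1}=T_jX_jT_j$. These elements have scalar squares, and together with $S_n$ they generate $\cH$. They satisfy
\begin{equation}\label{eq:legs}
z_j=-K_j-K_j^\vee-t\sum_{k>j}T_{jk},\qquad K_j+K_j^\vee+L_j+L_j^\vee+t\sum_{k\neq j}T_{jk}=-\hf .
\end{equation}
We also need the elements
\[
Y_j=K_j+L_j+t\sum_{k>j}T_{jk},\qquad Z_j=K_j+L_j^\vee+t\sum_{k>j}T_{jk}.
\]
The $Y_j$ are the Cherednik-type operators. Note that $Y_j1=\rho_j$, where $\rho_j=t_0+t_n+(n-j)t$.

\subsection{Duality and the Gaussian}
Let $\bt^\si$ be obtained from $\bt$ by swapping $t_0$ and $u_n$, and $\bt^\tau$ by swapping $t_0$ and $u_0$. Thus $\tau$ replaces $(a,b,c,d)$ by $(a,b,c,d')$. An index $\si$, $\tau$, $\si\tau$ indicates that an object is taken at $\bt^\si$, $\bt^\tau$, $\bt^{\si\tau}=(\bt^\si)^\tau$, and so on.

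There are an isomorphism $\si$ and an anti-isomorphism $\psi$ from $\cH$ to $\cH_\si$, both of which fix $S_n$, $K_j$, $L_j^\vee$ and interchange $L_j$ with $K_j^\vee$ \cite[\S3.3]{Gr07}, \cite[\S3]{Gr09}. Both send $Y_j$ to $-z_j$ and $z_j$ to $-Y_j^\si$, so the $Y_j$ commute. With
\[
\widehat T_0=K_1^\vee,\qquad \widehat T_i=T_i\quad(i\ge1),
\]
both send $\widehat T_i$ to $T_i^\si$. The anti-involution $X\mapsto X^\dagger=\si^{-1}\psi(X)$ fixes all $T_i$, $z_j$ and $Y_j$.

The Gaussian is $G(x)=\prod_j\Ga(d\pm x_j)$. The product $GG_\tau$ is $\mathcal W$-invariant, so we may define
\[
\tau(X)=GXG^{-1}=G_\tau^{-1}XG_\tau,\qquad X\in\cH.
\]
This conjugation fixes $z_j$ and $T_1,\dots,T_n$. From $G(s_0x)/G(x)=(d-x_1)/(d-1+x_1)$ and $c_0+c_0^\tau=c-x_1$ we get $\tau(T_0)=z_1-\hf-T_0^\tau$. So $\tau:\cH\to\cH_\tau$ is the isomorphism that fixes $S_n,K_j,K_j^\vee$ and interchanges $L_j$ with $L_j^\vee$. In particular $\tau(Y_j)=Z_j^\tau$. On generators we see that $\si$ and $\tau$ commute with $\dagger$, and that
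\begin{equation}\label{eq:braid}
\si^2=\tau^2=\mathrm{id},\qquad \si\tau\si=\tau\si\tau .
\end{equation}

\subsection{A filtration}
Let $\cH^{(l)}$ be the span of the words in the $T_i$ and $z_j$ with at most $l$ letters from $\{T_0,T_n,z_1,\dots,z_n\}$. This filtration is preserved by $\si$. Define
\[
Q=\sum_jz_j^2,\qquad A=\sum_jY_j^2,\qquad B=\sum_jZ_j^2 .
\]
\begin{lem}\label{lem:filt}
{\rm(a)} The maps $\ad Q$ and $\ad A$ send $\cH^{(l)}$ into $\cH^{(l+1)}$.

{\rm(b)} $Q+A+B\in\cH^{(1)}$.
\end{lem}
\begin{proof}
(a) The element $Q$ commutes with $z_j$ and with $T_1,\dots,T_n$. Since $x_1^2-x_1$ is $s_0$-invariant, $(\ad Q)T_0=z_1T_0-T_0z_1\in\cH^{(2)}$. The Leibniz rule gives the claim for $Q$, and $\si$ transports it to $A$.

(b) We compute modulo $\cH^{(1)}$. The squares of $K_j,K_j^\vee,L_j,L_j^\vee$ are scalars. Hence, with $S=K_j^\vee+L_j+L_j^\vee$, the first identity in \eqref{eq:legs} gives $z_j^2+Y_j^2+Z_j^2\equiv K_jS+SK_j$. By the second identity this is congruent to $-2K_j^2\equiv0$.
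\end{proof}

\section{Wilson polynomials}\label{sec3}
We first restate the basic properties of the non-symmetric Wilson polynomials from \cite{Gr07,Gr09}. We include proofs, because we need complex parameters and pairings with non-polynomial functions. After that we estimate the polynomials.

\subsection{The recurrence relation}
For $\mu\in\Z^n$ put $\ga_\mu=h_\mu(-\rho)$. Then $|\ga_\mu-\mu|=|\rho|$, and $s_i\ga_\mu=\ga_{s_i\mu}$ whenever $s_i\mu\ne\mu$.
\begin{Def}
We call $\bt$ regular if the points $\ga_\mu$ are pairwise distinct and, whenever $s_i\mu\neq\mu$, neither the numerator nor the denominator of $c_i^\si$ vanishes at $\ga_\mu$.
\end{Def}
The linear factors in question are, up to a non-zero constant, of the forms
\[
k+1+jt,\qquad k+e+e'+jt,\qquad k+a+b+c+d+jt,
\]
where $k\in\Z_{\ge0}$, $0\le j\le2n$, and $e,e'$ are two of $a,b,c,d$. The regular $\bt$ form the complement of a locally finite union of proper affine subspaces, which is a connected open set.

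If $a,b,c,d,t$ have positive real parts, then $\bt$ is regular. Indeed, the factors above are then non-zero. Moreover $\mu_j>0$ if and only if $\re\ga_{\mu,j}>\hf$, and $\re(\mu_j^++\rho_j)$ decreases strictly with $j$, so $\ga_\mu$ determines $\mu$.

In the rest of this section $\bt$ is regular. \emph{All estimates in this section and the next are locally uniform in the regular parameters.} Let $s_i\mu\neq\mu$ and $m=a_i(\mu)$. Since $c_i^\si(\ga_\mu)$ depends only on $a_i(\ga_\mu)$, which lies in $m\pm\Sigma^+(\rho)$, we have
\begin{equation}\label{eq:casym}
c_i^\si(\ga_\mu)^{\pm1}=1+O(|m|^{-1})\quad(0<i<n),\qquad
\Big(\frac4m\,c_i^\si(\ga_\mu)\Big)^{\pm1}=1+O(|m|^{-1})\quad(i=0,n).
\end{equation}

\begin{prop}\label{prop:E}
There is a unique basis $\{E_\mu\}_{\mu\in\Z^n}$ of $\cP$ with $Y_jE_\mu=-\ga_{\mu,j}E_\mu$ and $E_\mu(-\rho^\si)=1$. We have $E_0=1$ and
\begin{equation}\label{eq:rec}
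\widehat T_iE_\mu=\chi_i^\si E_\mu+c_i^\si(\ga_\mu)(E_{s_i\mu}-E_\mu),\qquad i=0,\dots,n,
\end{equation}
where the last term is omitted if $s_i\mu=\mu$.
\end{prop}
\begin{proof}
Let $f$ be a joint eigenvector of the $-Y_j$ with eigenvalue $\ga$, and let $a_i(\ga)\ne0$. Applying $\si^{-1}$ to \eqref{eq:cross} in $\cH_\si$ shows that $(\widehat T_i-\chi_i^\si+c_i^\si(\ga))f$ is zero or an eigenvector with eigenvalue $s_i\ga$. The numerators of $c_1,\dots,c_n$ vanish at $-\rho^\si$, which gives $(\widehat T_if)(-\rho^\si)=\chi_i^\si f(-\rho^\si)$ for $i=0,\dots,n$. So for $s_i\mu\ne\mu$ the operator
\begin{equation}\label{eq:R}
R_i(\mu)=1+\frac{\widehat T_i-\chi_i^\si}{c_i^\si(\ga_\mu)}
\end{equation}
maps a normalized eigenvector for $\ga_\mu$ to a normalized eigenvector for $\ga_{s_i\mu}$. Starting from $E_0=1$, we define $E_\mu$ along a reduced word for $h_\mu$.

The algebra $\cH$ is spanned by the elements $\widehat T_{i_1}\cdots\widehat T_{i_r}p(Y)$, so $\cP$ is spanned by the polynomials $\widehat T_{i_1}\cdots\widehat T_{i_r}1$. Modulo shorter words, each of these is zero or a multiple of some $E_\mu$ with $h_\mu$ of length $r$. By induction on $r$ the $E_\mu$ span $\cP$. Their eigenvalues are distinct, which gives uniqueness, and \eqref{eq:rec} for $s_i\mu\neq\mu$.

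Let $s_i\mu=\mu$. For generic $\bt$ we have $c_i^\si(\ga_\mu)=0$, and $s_i\ga_\mu$ is not an eigenvalue. Hence $\widehat T_iE_\mu=\chi_i^\si E_\mu$, and this extends to all regular $\bt$ by continuity.
\end{proof}

Identify a function $f$ on $\Z^n$ with the linear functional $E_\mu\mapsto f(\mu)$ on $\cP$. Through $\psi$, the algebra $\cH_\si$ then acts on such functions:
\begin{equation}\label{eq:disc}
(T_i^\si f)(\mu)=\chi_i^\si f(\mu)+c_i^\si(\ga_\mu)\big(f(s_i\mu)-f(\mu)\big),\qquad (z_jf)(\mu)=\ga_{\mu,j}f(\mu).
\end{equation}
Writing $E_\bullet(x)$ for the function $\mu\mapsto E_\mu(x)$, we have
\begin{equation}\label{eq:dual}
(XE_\mu)(x)=\big(\psi(X)E_\bullet(x)\big)(\mu),\qquad X\in\cH.
\end{equation}

\subsection{Orthogonality relations}
The weight functions are
\[
\De^+(x)=\prod_j\frac{\Ga(a\pm x_j)\Ga(b\pm x_j)\Ga(c\pm x_j)\Ga(d\pm x_j)}{\Ga(\pm2x_j)}\prod_{j<k}\frac{\Ga(t\pm x_j\pm x_k)}{\Ga(\pm x_j\pm x_k)}
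\]
and $\De=\mathbf c\,\De^+$, where
\[
\mathbf c(x)=\prod_j\frac{(a-x_j)(b-x_j)}{-2x_j}\prod_{j<k}\frac{(t-x_j+x_k)(t-x_j-x_k)}{(-x_j+x_k)(-x_j-x_k)} .
\]
The functional equation of the $\Ga$-function shows that $c_i\De$ is $s_i$-invariant for $i=0,\dots,n$.

Let $\cC=-\cC$ be a piecewise smooth simple curve, oriented upwards, that agrees with $i\R$ outside a compact set. We call $\cC$ \emph{admissible} for $\bt$ if for all $k\in\Z_{\ge0}$ the points $a+k,b+k,c+k,d+k$ lie to the right of $\cC$ and, when $n\geq2$, so does $\cC+t+k$. For $n=1$ this is the contour of \cite{Gr07}. If $a,b,c,d,t$ have positive real parts, then $i\R$ is admissible. If $t>0$ and the numbers $|\im a|,\dots,|\im d|$ are distinct and non-zero, then a suitable graph over $i\R$ is admissible.

On $\cC^n$, Stirling's formula bounds $\De$ by a polynomial times $e^{-2\pi\|x\|}$. So $I(f)=\int_{\cC^n}f\De\,dx$ exists for $f\in\cO$.

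\begin{lem}\label{lem:form}
Let $\cC$ be admissible.

{\rm(a)} $I((Xp)f)=I(p\,X^\dagger f)$ for $X\in\cH$, $p\in\cP$, $f\in\cO$.

{\rm(b)} Let $f$ be entire and $O(e^{\kappa\|x\|})$ on $\cC^n$, with $\kappa<2\pi$. If $I(pf)=0$ for all $p\in\cP$, then $f=0$.
\end{lem}
\begin{proof}
(a) It suffices to take $X=T_i$. The difference of the two sides is the integral of $F=c_i\De\cdot\big((s_ip)f-p(s_if)\big)$, and $s_iF=-F$. For $i\ge1$ the integral vanishes by the symmetry of $\cC^n$.

For $i=0$ fix $x_2,\dots,x_n\in\cC$. The substitution $x_1\mapsto1-x_1$ gives $\int_\cC F\,dx_1=-\int_{1+\cC}F\,dx_1$. The poles of $F$ are among the points $-e-k$ and $1+e+k$, with $k\in\Z_{\ge0}$ and $e\in\{a,b,c,d\}\cup\{t\pm x_j:j\ge2\}$. Those of the first kind lie to the left of both contours, and those of the second kind to the right of both. So the two integrals are also equal, and hence they vanish.

(b) The function $\xi\mapsto I(e^{\xi\cdot x}f)$ is holomorphic in a tube around $\R^n$, and all its derivatives at $0$ vanish. So it is zero. Integration against a Gaussian in $\xi\in\R^n$ gives
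\[
\int_{\cC^n}f(x)\De(x)\prod_j\sqrt s\,e^{s(x_j-iy_j)^2}\,dx=0,\qquad s>0,\ y\in\R^n .
\]
Take all $y_j$ large and let $s\to\infty$. The bent parts of $\cC$ do not contribute to the limit, so $f(iy)\De(iy)=0$. Thus $f$ vanishes on an open subset of $(i\R)^n$, and $f=0$.
\end{proof}

By (a), $I(E_\mu E_\nu)=0$ for $\mu\ne\nu$. If $I(1)$ were zero, $I$ would vanish on $\cP$, contradicting (b). We can therefore define
\[
\langle p,f\rangle=I(pf)/I(1),\qquad p\in\cP,\ f\in\cO.
\]
Computing $\langle\widehat T_iE_\mu,E_{s_i\mu}\rangle$ in two ways with \eqref{eq:rec}, we find
\begin{equation}\label{eq:orth}
\langle E_\mu,E_\nu\rangle=\delta_{\mu\nu}/w(\mu),
\end{equation}
where $w$ is determined by
\begin{equation}\label{eq:w}
w(0)=1,\qquad c_i^\si(\ga_\mu)\,w(\mu)=c_i^\si(\ga_{s_i\mu})\,w(s_i\mu)\quad(s_i\mu\ne\mu).
\end{equation}
The consistency of \eqref{eq:w} amounts to rational identities in $\bt$, which we have just proved on an open set. So \eqref{eq:w} defines $w$ for every regular $\bt$, whether or not an admissible contour exists.

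\subsection{An estimate}
\begin{prop}\label{prop:est}
The function $w$ has polynomial growth. There is a constant $\kappa<2\pi$ such that for every strip there are $C,N$ with
\[
|E_\mu(x)|\le C(1+|\mu|)^Ne^{\kappa\|x\|}
\]
for all $\mu\in\Z^n$ and all $x$ in the strip.
\end{prop}
\begin{proof}
We write $E_\mu$ as a product of operators \eqref{eq:R} applied to $1$, and estimate this product in a matrix model.

\emph{Step 1: a path from $0$ to $\mu$.} For $0\le m\le\mu_1^+$ let $\nu^{(m)}$ have coordinates $-\min(\mu_j^+,m)$. Fix $m\ge1$ and let $k=\#\{j:\mu_j^+\ge m\}$. To go from $\nu^{(m-1)}$ to $\nu^{(m)}$ we apply, $k$ times in succession, the reflections
\[
s_0,\ s_1,\ \dots,\ s_{n-1},\ s_n,\ s_{n-1},\ \dots,\ s_k
\]
in this order. (For $k=n$ the list stops at $s_n$.) Each round turns the first coordinate $1-m$ into $m$, moves it to position $n$, turns it into $-m$, and moves it back to position $k$. The value of $a_i$ at the point to which $s_i$ is applied is at least $m$ up to and including the step $s_n$. On the way back it equals $m-\mu_j^+\ge1$ for some $j>k$. So all these values have reciprocal at most
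\[
\eta_m=\frac1m+\sum_{j:\,\mu_j^+<m}\frac1{m-\mu_j^+},\qquad\text{and}\qquad \sum_{m=1}^{\mu_1^+}\eta_m\le(n+1)\big(1+\log(1+|\mu|)\big).
\]
Finally, at most $n^2$ reflections from $s_1,\dots,s_n$ lead from $-\mu^+$ to $\mu$. By \eqref{eq:casym} and \eqref{eq:w}, the passage from $\nu^{(m-1)}$ to $\nu^{(m)}$ multiplies $|w|$ by at most $1+C\eta_m$, and each final step by at most $C$. This proves the first statement.

\emph{Step 2: the matrix model.} Put $r_i=T_i$ for $0<i<n$ and $r_n=s_n+\frac a{x_n}(s_n-1)$. These are the reflections of the graded Hecke algebra \cite{Lu89}, so they define an action $h\mapsto r_h$ of $W$ on $\cP$. As in \cite[\S2]{Gr09},
\[
T_n=t_n+\hf(b+z_n)(r_n-1).
\]
Moreover $r_hz_j-(hz_j)r_h$ is a linear combination of the $r_{h'}$ with constant coefficients.

Fix $x$ in the strip, put $y=\im x$, and let $\Phi(f)=\big((r_hf)(x)\big)_{h\in W}\in\C^W$, with the standard norm. Then $\Phi(r_hf)=\varrho(h)\Phi(f)$, where $\varrho$ is the right regular representation. Also $\Phi(z_jf)=(D_j+O(1))\Phi(f)$, where $D_j$ is the diagonal matrix with entries $(hz_j)(iy)$. Here and below, implied constants do not depend on $x$, $\mu$ or $m$. Let $J_j$ be the image under $\varrho$ of the sign change of $x_j$. Then $T_n$ acts on $\Phi$ as $\hf D_n(J_n-1)+O(1)$, and $K_1^\vee$ as $-\hf D_1(J_1+1)+O(1)$.

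By \eqref{eq:casym}, the operators \eqref{eq:R} that lead from $\nu^{(m-1)}$ to $\nu^{(m)}$ act as follows:
\begin{align*}
R_i&:\ \varrho(s_i)+O(\eta_m)\qquad(0<i<n),\\
R_0&:\ 1-\tfrac1mD_1(J_1+1)+O\big(\eta_m(1+|y|/m)\big),\\
R_n&:\ 1+\tfrac1mD_n(J_n-1)+O\big(\eta_m(1+|y|/m)\big).
\end{align*}
The product of the main terms in one round is $\varrho(s_{k-1}\cdots s_1)M_1$, where
\[
M_j=\big(1+\tfrac1mD_j(J_j-1)\big)\big(1-\tfrac1mD_j(J_j+1)\big).
\]
Since $s_{k-1}\cdots s_1$ is a $k$-cycle, the product over $k$ rounds is $M_k\cdots M_1$. In total there is a bounded number of factors. At most $2n$ of them have norm $O(1+|y|/m)$, and the others are bounded. Hence
\begin{equation}\label{eq:column}
\Phi(E_{\nu^{(m)}})=\Big(M_k\cdots M_1+O\big(\eta_m(1+|y|/m)^{2n}\big)\Big)\Phi(E_{\nu^{(m-1)}}).
\end{equation}

\emph{Step 3: the main term.} The space $\C^W$ is the orthogonal sum of the spaces of functions on the cosets $h\{\pm1\}^n$, $h\in S_n$. Each summand is a copy of $(\C^2)^{\otimes n}$ on which $D_j$ and $J_j$ act in the $j$th factor. In an orthonormal eigenbasis of $J_j$, and with $\theta=2y_{h(j)}/m$,
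\[
M_j=\begin{pmatrix}1&-i\theta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-i\theta&1\end{pmatrix}
=\begin{pmatrix}1-\theta^2&-i\theta\\-i\theta&1\end{pmatrix}.
\]
This matrix has determinant $1$ and squared Hilbert--Schmidt norm $2+\theta^4$. So its operator norm is $\exp\arsinh(\theta^2/2)$. Therefore $M_k\cdots M_1$ has norm at most
\[
\Lambda_m=\exp\sum_{j=1}^n\arsinh(2y_j^2/m^2).
\]
Comparison with an integral gives $\prod_{m\ge1}\Lambda_m\le e^{\kappa_0\|x\|}$, where
\[
\kappa_0=\int_0^\infty\arsinh(2/s^2)\,ds<\int_0^\infty\log(1+4/s^2)\,ds=2\pi .
\]

\emph{Step 4: the error terms.} Since $\Lambda_m\ge1$ and $|\Phi(1)|=|W|^{1/2}$, \eqref{eq:column} gives
\[
|\Phi(E_{-\mu^+})|\le|W|^{1/2}e^{\kappa_0\|x\|}\prod_{m=1}^{\mu_1^+}\Big(1+C\eta_m(1+|y|/m)^{2n}\Big).
\]
Let $\delta>0$. The factors with $m>\delta|y|$ have product at most $\exp(C_\delta\sum\eta_m)$, which grows polynomially in $\mu$. As $\eta_m\le n+1$, the product of the other factors is at most
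\[
\exp\Big(|y|\int_0^\delta\big(C'+2n\log(1+1/s)\big)\,ds\Big).
\]
The integral tends to $0$ with $\delta$. Each final step from $-\mu^+$ to $\mu$ costs a factor $O(1+|y|)$. Since $E_\mu(x)$ is a coordinate of $\Phi(E_\mu)$, the estimate holds for any $\kappa\in(\kappa_0,2\pi)$.
\end{proof}

\section{The non-polynomial kernel}\label{sec4}
We now show that an eigenfunction of $A$ and an eigenfunction of $B$ on $\Z^n$ can be paired, even though both may grow polynomially. The kernel is such a pairing.

\subsection{A summation theorem}
Let $\bt$ be regular. In this subsection $Q,A,B$ denote elements of $\cH_\si$, acting by \eqref{eq:disc}. Thus $Q$ is multiplication by
\[
q(\mu)=\sum_j\ga_{\mu,j}^2=|\mu|^2+O(1+|\mu|).
\]
By \eqref{eq:casym}, an element $X\in\cH_\si^{(l)}$ acts as
\begin{equation}\label{eq:band}
(Xf)(\mu)=\sum_{h}X_h(\mu)f(h\mu),\qquad X_h(\mu)=O\big((1+|\mu|)^l\big),
\end{equation}
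with $h$ in a finite subset of $\mathcal W$. Put $[f_1,f_2]=\sum_\mu f_1(\mu)f_2(\mu)w(\mu)$. If one of the two functions grows polynomially and the other decays faster than any power, then \eqref{eq:w} gives $[Xf_1,f_2]=[f_1,X^\dagger f_2]$.

\begin{prop}\label{prop:sum}
Suppose that $|f_1(\mu)|,|f_2(\mu)|\le(1+|\mu|)^N$, and that $Af_1=\alpha f_1$ and $Bf_2=\beta f_2$. For $X\in\cH_\si$ and $0<\eps\le1$ let $F_X(\eps)=[f_1,Xe^{-\eps Q}f_2]$. There are $C,M$, depending only on $X$, $N$ and $\bt$, such that
\[
|F_X(\eps)|+|F_X'(\eps)|+\eps^{-1}\big|F_X(\eps)-[f_1,e^{-\eps Q}Xf_2]\big|\le C(1+|\alpha|+|\beta|)^M .
\]
In particular $\lim_{\eps\downarrow0}F_X(\eps)$ exists, and it equals $\lim_{\eps\downarrow0}[f_1,e^{-\eps Q}Xf_2]$.
\end{prop}
\begin{proof}
In this proof implied constants are allowed to have the form $C(1+|\alpha|+|\beta|)^M$. We first claim that for $X,X'\in\cH_\si$ and all large $r$,
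\begin{equation}\label{eq:taylor}
[f_1,X'e^{-\eps Q}Xf_2]=\sum_{k=0}^{r-1}\frac{(-\eps)^k}{k!}F_{X'(\ad Q)^kX}(\eps)+O(\eps).
\end{equation}
In the notation \eqref{eq:band} we have
\[
(e^{-\eps Q}Xf_2)(\mu)=\sum_hX_h(\mu)\,e^{-\eps(q(\mu)-q(h\mu))}\,(e^{-\eps Q}f_2)(h\mu),
\]
while $(\ad Q)^kX$ has coefficients $(q(\mu)-q(h\mu))^kX_h(\mu)$. Replacing the first exponential by its Taylor polynomial thus produces the sum in \eqref{eq:taylor}. Now $q(\mu)-q(h\mu)=O(1+|\mu|)$, and $w$ and $X'^\dagger f_1$ grow polynomially. So for some $N'$ independent of $r$ the remainder is
\[
O\Big(\eps^r\sum_\mu(1+|\mu|)^{r+N'}e^{-\eps|\mu|^2/2}\Big)=O\big(\eps^{(r-N'-n)/2}\big).
\]
This proves \eqref{eq:taylor}.

For $s\in\hf+\Z$ consider the statement
\begin{equation}\label{eq:Ps}
F_X(\eps)=O\big(1+\eps^{-(l+s)/2}\big)\qquad\text{for all $l$ and all }X\in\cH_\si^{(l)}.
\end{equation}
It holds for large $s$, by estimating the series termwise. We show that it passes from $s$ to $s-1$.

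Let $X\in\cH_\si^{(l)}$ and $R=Q+A+B$. Then $F_X'=-F_{XQ}=F_{XA}+F_{XB}-F_{XR}$. Since $A^\dagger=A$, we have $F_{AX}=\alpha F_X$. By \eqref{eq:taylor} applied to $[f_1,Xe^{-\eps Q}Bf_2]=\beta F_X$, we can also express $F_{XB}$. The result is
\[
F_X'=(\alpha+\beta)F_X-F_{(\ad A)X}-F_{XR}-\sum_{k=1}^{r-1}\frac{(-\eps)^k}{k!}F_{X(\ad Q)^kB}+O(\eps).
\]
By Lemma \ref{lem:filt}, the elements $(\ad A)X$ and $XR$ lie in $\cH_\si^{(l+1)}$, and $X(\ad Q)^kB$ lies in $\cH_\si^{(l+2+k)}$. For $k\ge1$ we have $\eps^k\eps^{-(l+2+k+s)/2}\le\eps^{-(l+1+s)/2}$. So \eqref{eq:Ps} gives
\[
F_X'(\eps)=O\big(1+\eps^{-(l+1+s)/2}\big).
\]
The exponent is not $-1$, so integration from $\eps$ to $1$ gives \eqref{eq:Ps} for $s-1$.

Hence \eqref{eq:Ps} holds for all $s$, and every $F_X$ is bounded. So is $F_X'=-F_{XQ}$. The last estimate now follows from \eqref{eq:taylor} with $X'=1$.
\end{proof}

\subsection{The Wilson function}
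From here on we assume that $\bt^\tau$ is regular. Since $\rho^\tau=\rho^{\si\tau}$, the points $\ga_\mu^\tau$ and $\ga_\mu^{\si\tau}$ coincide, and so do $q_\tau$ and $q_{\si\tau}$. The parameters $\bt^{\tau\si}$ and $\bt^{\si\tau\si}$ differ by $\tau$. So $c_i^{\si\tau\si}=c_i^{\tau\si}$ for $i\ge1$, and
\begin{equation}\label{eq:cratio}
\frac{c_0^{\si\tau\si}(x)}{c_0^{\tau\si}(x)}=\frac{\vartheta-x_1}{1-\vartheta-x_1},\qquad\vartheta=t_0-u_n+\hf.
\end{equation}
Up to sign, $s_0$ exchanges the numerator and the denominator. It follows that $\bt^{\si\tau}$ is regular too.

Define
\[
g(\mu)=\prod_{j=1}^n(-1)^{\mu_j^+}\frac{(b+c+(n-j)t)_{\mu_j^+}}{(a+d'+(n-j)t)_{\mu_j^+}},
\]
where $(\cdot)_k$ is the shifted factorial. For generic $\bt$ this equals $G_{\si\tau\si}(\ga_\mu^\tau)/G_{\si\tau\si}(\ga_0^\tau)$. So $g$ is $W$-invariant, and
\[
\frac{g(s_0\mu)}{g(\mu)}=\frac{\vartheta-\ga^\tau_{\mu,1}}{\vartheta-1+\ga^\tau_{\mu,1}} .
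\]
By regularity $g$ is finite and non-zero, and by Stirling's formula it grows polynomially. The computation of $\tau(T_0)$ in section \ref{sec2} applies unchanged to functions on $\Z^n$, and gives
\begin{equation}\label{eq:gconj}
gXg^{-1}=\tau(X)\in\cH_{\tau\si},\qquad X\in\cH_{\si\tau\si}.
\end{equation}
The involution $\si$ swaps $b+c$ and $a+d'$. From this, and from \eqref{eq:w} and \eqref{eq:cratio}, we get
\begin{equation}\label{eq:gw}
g_\si=1/g,\qquad w_{\si\tau}=g^2w_\tau .
\end{equation}

For $0<\eps\le1$ put
\begin{equation}\label{eq:series}
\fE_\eps(x,\la)=\sum_{\mu\in\Z^n}e^{-\eps q_\tau(\mu)}\,g(\mu)\,w_\tau(\mu)\,E_\mu^\tau(x)\,E_\mu^{\si\tau}(\la).
\end{equation}
By Proposition \ref{prop:est} this is an entire function. For $\eps=0$ and $n=1$, \eqref{eq:series} is, up to a constant, the formal series of \cite[\S5.3]{Gr07}.

\begin{thm}\label{thm:kernel}
{\rm(a)} The limit $\fE=\lim_{\eps\downarrow0}\fE_\eps$ exists locally uniformly on $\C^n\times\C^n$. It is entire in $(x,\la)$ and holomorphic in $\bt$. There is a $\kappa<2\pi$ such that on each product of two strips
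\[
|\fE_\eps(x,\la)|,\ |\fE(x,\la)|\le Ce^{\kappa(\|x\|+\|\la\|)},
\]
with $C$ independent of $\eps$.

{\rm(b)} The function $\cE(x,\la)=G_\tau(x)G_{\si\tau}(\la)\fE(x,\la)$ is self-dual: $\cE(x,\la)=\cE_\si(\la,x)$.

{\rm(c)} For $X\in\cH$ we have $X_x\,\cE=\psi(X)_\la\,\cE$, where the index shows the variable acted on. In particular
\[
(Y_j)_x\,\cE=-\la_j\,\cE,\qquad (Y_j^\si)_\la\,\cE=-x_j\,\cE .
\]
\end{thm}
\begin{proof}
(a) We use Proposition \ref{prop:sum} for $\bt^\tau$, with $f_1=E_\bullet^\tau(x)$ and $f_2=gE_\bullet^{\si\tau}(\la)$. Then $\fE_\eps=[f_1,e^{-\eps Q}f_2]$. By \eqref{eq:dual} and \eqref{eq:gconj},
\[
Y_j^{\tau\si}f_1=-x_jf_1,\qquad Z_j^{\tau\si}f_2=-\la_jf_2 .
\]
So $f_1$ and $f_2$ are eigenfunctions of $A$ and $B$, with $\alpha=\sum x_j^2$ and $\beta=\sum\la_j^2$. By Proposition \ref{prop:est} they satisfy the growth hypothesis after division by $Ce^{\kappa\|x\|}$ and $Ce^{\kappa\|\la\|}$. We absorb the factor $(1+|\alpha|+|\beta|)^M$ by slightly increasing $\kappa$. Then both $\fE_\eps$ and $\partial_\eps\fE_\eps$ obey the stated bound, locally uniformly in $\bt$. This proves (a).

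(b) By \eqref{eq:gw} we have $gw_\tau=g_\si w_{\si\tau}$. So each term of \eqref{eq:series} is self-dual.

(c) Moving the operators through the Gaussians, we must show that $\tau(X)_x\fE=\tau\psi(X)_\la\fE$. By \eqref{eq:dual} and \eqref{eq:gconj},
\begin{align*}
\tau(X)_x\fE_\eps&=[\psi\tau(X)f_1,e^{-\eps Q}f_2]=[f_1,\si\tau(X)e^{-\eps Q}f_2],\\
\tau\psi(X)_\la\fE_\eps&=[f_1,e^{-\eps Q}\,\tau\psi\tau\psi(X)f_2].
\end{align*}
By \eqref{eq:braid}, $\tau\psi\tau\psi=\tau\si\tau\si=\si\tau$. So the two expressions have the same limit by Proposition \ref{prop:sum}.
\end{proof}

\begin{Def}
The meromorphic function $\cE(x,\la)$ is the non-symmetric Wilson function of rank $n$.
\end{Def}

\section{The non-polynomial Fourier transform}\label{sec5}
This section studies the integral transform whose kernel is the Wilson function. We continue to assume that $\bt^\tau$ is regular.

\subsection{The Fourier transform $\cF$}
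Let $\cC$ be admissible for $\bt^\tau$. For $f_1\in\cP G_\tau$ and $f_2\in\cO G_\tau$ define
\[
\{f_1,f_2\}_{\bt}=\langle f_1/G_\tau,f_2/G_\tau\rangle_\tau=\frac1{I_\tau(1)}\int_{\cC^n}f_1(x)f_2(x)\,\frac{\De(x)}{G(x)G_\tau(x)}\,dx .
\]
Lemma \ref{lem:form}(a) gives $\{Xf_1,f_2\}_\bt=\{f_1,X^\dagger f_2\}_\bt$ for $X\in\cH$.

\begin{thm}\label{thm:main}
Let $n\ge1$. For $f\in\cP G_\tau$ put $(\cF f)(\la)=\{f,\cE(\cdot,\la)\}_\bt$.

{\rm(a)} $\cF$ is a bijection from $\cP G_\tau$ onto $\cP G_{\si\tau}$, and $\cF(G_\tau E_\mu^\tau)=g(\mu)\,G_{\si\tau}E_\mu^{\si\tau}$.

{\rm(b)} $\cF\circ X=\si(X)\circ\cF$ for all $X\in\cH$.

Suppose in addition that $\bt^{\si\tau}$ has an admissible contour. Then:

{\rm(c)} $\cF_\si\circ\cF$ and $\cF\circ\cF_\si$ are the identity on $\cP G_\tau$ and $\cP G_{\si\tau}$, respectively.

{\rm(d)} $\{\cF f_1,\cF f_2\}_{\bt^\si}=\{f_1,f_2\}_\bt$ for all $f_1,f_2\in\cP G_\tau$.
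\end{thm}
\begin{proof}
(a) Proposition \ref{prop:est} allows termwise integration of \eqref{eq:series}. By \eqref{eq:orth},
\[
\langle E_\mu^\tau,\fE_\eps(\cdot,\la)\rangle_\tau=e^{-\eps q_\tau(\mu)}g(\mu)E_\mu^{\si\tau}(\la).
\]
Since $\kappa<2\pi$ in Theorem \ref{thm:kernel}(a), we may let $\eps\downarrow0$ by dominated convergence. This gives the formula, which shows that $\cF$ maps a basis to a basis.

(b) For generic $\la$, Theorem \ref{thm:kernel}(c) gives
\[
\cF(Xf)=\{f,X^\dagger_x\cE\}_\bt=\{f,\si(X)_\la\cE\}_\bt=\si(X)\cF f .
\]

(c) This follows from (a) and $gg_\si=1$.

(d) By \eqref{eq:orth}, the two sides are diagonal in the basis $G_\tau E_\mu^\tau$, with entries $g(\mu)^2/w_{\si\tau}(\mu)$ and $1/w_\tau(\mu)$. These agree by \eqref{eq:gw}.
\end{proof}

We write $\fF=G_{\si\tau}^{-1}\circ\cF\circ G_\tau$. This is a bijection of $\cP$, given by $(\fF p)(\la)=\langle p,\fE(\cdot,\la)\rangle_\tau$. It satisfies
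\begin{equation}\label{eq:FY}
\fF1=1,\qquad\fF\circ\tau(Y_j)=-z_j\circ\fF .
\end{equation}

\begin{rem}
For $n=1$, the kernel constructed in \cite[\S5.3]{Gr07} from ${}_7F_6$-functions has the same integrals against the $E_\mu^\tau$ as $\fE$, up to a factor independent of $\mu$ and $\la$. By Lemma \ref{lem:form}(b) the two kernels are proportional. So the formal series of \cite{Gr07} is summable to the Wilson function defined there, and Theorem \ref{thm:main} reduces to the main theorem of that paper. Our normalization removes its factor $(a+b)^2$.
\end{rem}

\subsection{The symmetric transform}
In this subsection we assume that
\begin{equation}\label{eq:pos}
t>0,\quad t_n,u_0\in\R,\quad t_0,u_n\in\R\cup i\R,\quad|\re t_0|,\,|\re u_n|<\min(t_n,u_0+\hf).
\end{equation}
For both $\bt^\tau$ and $\bt^{\si\tau}$, the four Wilson parameters then have positive real parts and form a set closed under conjugation. So these parameters are regular, $i\R$ is admissible, and $\De_\tau^+$ and $\De_{\si\tau}^+$ are non-negative on $(i\R)^n$. Let $\omega_\tau$ and $\omega_{\si\tau}$ be the corresponding probability measures. They decay exponentially, so polynomials are dense in their $L^2$-spaces, also after multiplication of the measure by a positive polynomial \cite{Jeu03}.

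The sum $\sum_{h\in W}h\mathbf c$ is a $W$-invariant polynomial of degree at most one in each variable, and hence a constant. It is non-zero because $I_\tau(1)\neq0$. Define
\[
C_+f=\sum_{h\in W}h(\mathbf cf)\Big/\sum_{h\in W}h\mathbf c .
\]
This operator projects polynomials onto $W$-invariant polynomials and entire functions onto $W$-invariant entire functions. It is continuous for locally uniform convergence. For $i\ge1$ the function $c_i\mathbf c$ is $s_i$-invariant, so $C_+T_i=\chi_iC_+$. Since $\mathbf c_\tau=\mathbf c$, symmetrizing the integrand gives
\begin{equation}\label{eq:symm}
\langle p,f\rangle_\tau=\int p\,C_+f\,d\omega_\tau,\qquad p\in\cP^W,\ f\in\cO .
\end{equation}

Put $\fE^+=(C_+)_x\fE$. Theorem \ref{thm:kernel}(c) gives $(T_i^\si)_\la\fE^+=\chi_i\fE^+$ for $i\ge1$, so $\fE^+$ is $W$-invariant in $\la$ too. Thus $\fE^+=(C_+)_x(C_+^\si)_\la\fE$ is self-dual, and it also equals $(C^\si_+)_\la\fE$. The symmetric Wilson function $\cE^+=G_\tau(x)G_{\si\tau}(\la)\fE^+$ therefore satisfies
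\[
p(Y)_x\,\cE^+=p(\la)\,\cE^+,\qquad p\in\cP^W .
\]
On $W$-invariant functions the $p(Y)$ act as van Diejen's commuting difference operators \cite{vD99}, \cite[\S6]{Gr09}. For instance, $A-\sum\rho_j^2$ maps $f$ to
\[
\sum_{j=1}^n\sum_{s=\pm1}V_j(sx)\big(f(x+s\epsilon_j)-f(x)\big),
\]
where $\epsilon_j$ is the $j$th unit vector and
\[
V_j(x)=\frac{(a+x_j)(b+x_j)(c+x_j)(d+x_j)}{2x_j(2x_j+1)}\prod_{k\ne j}\frac{(t+x_j)^2-x_k^2}{x_j^2-x_k^2}.
\]

\begin{thm}\label{thm:unitary}
Assume \eqref{eq:pos}.

{\rm(a)} The restriction of $\fF$ to $\cP^W$ extends to a unitary operator $\fF^+:L^2(\omega_\tau)^W\to L^2(\omega_{\si\tau})^W$, with inverse $\fF_\si^+$.

{\rm(b)} If $f\in L^2(\omega_\tau)^W$ has compact support, then for almost all $\la$
\[
(\fF^+f)(\la)=\int f(x)\,\fE^+(x,\la)\,d\omega_\tau(x).
\]

{\rm(c)} If $p\in\cP^W$ has real coefficients, then $G_\tau^{-1}p(Y)G_\tau$ is essentially self-adjoint on $\cP^W$, and $\fF^+$ carries its closure to multiplication by $p$. So the joint spectrum of these operators is absolutely continuous and simple.
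\end{thm}
\begin{proof}
(a) For a partition $\mu$, the span of the $E_\nu^\tau$ with $\nu\in W\mu$ is stable under $T_1,\dots,T_n$. By \eqref{eq:rec} and \eqref{eq:w}, its $W$-invariant elements are the multiples of $\sum_{\nu\in W\mu}w_\tau(\nu)E_\nu^\tau$. Up to normalization this is van Diejen's multivariable Wilson polynomial \cite[\S6]{Gr09}, which has real coefficients for our parameters \cite{vD99}. Let $P_\mu^\tau$ be a real multiple of the latter with norm one. It is real on $(i\R)^n$. By \eqref{eq:orth} and \eqref{eq:symm} the $P_\mu^\tau$ are orthonormal. They span $\cP^W$, so they form an orthonormal basis of $L^2(\omega_\tau)^W$. The same applies to $\bt^{\si\tau}$.

By Theorem \ref{thm:main}(a) and \eqref{eq:gw}, $\fF P_\mu^\tau$ is a multiple of $P_\mu^{\si\tau}$. By Theorem \ref{thm:main}(d) the factor is $\pm1$. So $\fF^+$ is unitary, and Theorem \ref{thm:main}(c) gives its inverse.

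(b) The function $q_\tau$ is non-negative and constant on $W$-orbits. Take the terms of \eqref{eq:series} belonging to one orbit $W\mu$, and apply $C_+$ in $x$. The result is a $W$-invariant polynomial in $x$. By \eqref{eq:symm}, its integral against $P_{\mu'}^\tau$ is $\delta_{\mu\mu'}e^{-\eps q_\tau(\mu)}(\fF P_\mu^\tau)(\la)$. Hence
\[
\int f\,(C_+)_x\fE_\eps(\cdot,\la)\,d\omega_\tau=\sum_{\mu=\mu^+}e^{-\eps q_\tau(\mu)}\Big(\int fP_\mu^\tau\,d\omega_\tau\Big)(\fF P_\mu^\tau)(\la).
\]
As $\eps\downarrow0$, the left side converges pointwise to the integral in (b). The right side converges to $\fF^+f$ in $L^2(\omega_{\si\tau})$.

(c) By \eqref{eq:FY}, $\fF^+$ carries the given operator to multiplication by $p$ with domain $\cP^W$. The function $p$ is real on $(i\R)^n$, and $\cP^W$ is dense in $L^2((1+p^2)\omega_{\si\tau})^W$. So $\cP^W$ is a core for the self-adjoint operator of multiplication by $p$. The last assertion follows because real elements of $\cP^W$ separate the $W$-orbits in $(i\R)^n$.
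\end{proof}

For $n=1$, $\fF^+$ is the Wilson function transform of type I from \cite{Gr03}, up to normalization.

\subsection{Properties of the Wilson function}
We no longer assume \eqref{eq:pos}. Our last result characterizes $\cE$ without reference to the summation method, and shows that $\cE$ continues the Wilson polynomials in their degree.

\begin{thm}\label{thm:prop}
{\rm(a)} Suppose that $\bt^\tau$ has an admissible contour, and let $\la\in\C^n$. The space of $f\in\cO$ with $Y_j(G_\tau f)=-\la_jG_\tau f$ for all $j$ is one-dimensional. Every such $f$ equals $\langle1,f\rangle_\tau\,\fE(\cdot,\la)$.

{\rm(b)} Suppose that $\bt$ is also regular, and that $a+d+jt\notin\Z$ for $0\le j<n$. Then $\cE(x,\ga_\mu)=\mathcal K\,E_\mu(x)$ for all $\mu\in\Z^n$, where
\[
\mathcal K=\prod_{j=0}^{n-1}\frac{\Ga(d'-a-jt)\,\Ga(b+c+jt)\,\Ga(a+d'+jt)\,\Ga(b+d'+jt)\,\Ga(c+d'+jt)}{\Ga(a+b+c+d'+(n-1+j)t)} .
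\]
\end{thm}
\begin{proof}
(a) By Theorem \ref{thm:kernel} the function $\fE(\cdot,\la)$ lies in this space, and it is non-zero because $\langle1,\fE(\cdot,\la)\rangle_\tau=1$. For any $f$ in the space put $\ell(p)=\langle\fF^{-1}p,f\rangle_\tau$. By \eqref{eq:FY} and Lemma \ref{lem:form}(a) we have $\ell(z_jp)=\la_j\ell(p)$, so $\ell(p)=\ell(1)p(\la)$. This means that
\[
\langle p,f\rangle_\tau=\langle1,f\rangle_\tau\,\langle p,\fE(\cdot,\la)\rangle_\tau,\qquad p\in\cP.
\]
Now apply Lemma \ref{lem:form}(b).

(b) First let $\bt$ be real and satisfy \eqref{eq:pos}. We have $1/G_\tau\in\cO$ and $Y_j1=\rho_j$. So (a) and \eqref{eq:symm} give
\[
\fE(x,-\rho)=\frac1{G_\tau(x)}\int\De_\tau^+\,dx\Big/\int\frac{\De_\tau^+}{G_\tau}\,dx ,
\]
with integrals over $(i\R)^n$. For $a,b,c,d,t>0$, Gustafson's integral \cite{Gu90} reads
\[
\frac1{(2\pi i)^n}\int\De^+dx=2^nn!\prod_{j=0}^{n-1}\frac{\Ga((j+1)t)}{\Ga(t)}\,\frac{\prod_{\{e,e'\}}\Ga(e+e'+jt)}{\Ga(a+b+c+d+(n-1+j)t)},
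\]
where $\{e,e'\}$ runs over the six pairs from $a,b,c,d$. Divide by $\Ga(d)^{2n}$ and let $d\to\infty$. On $i\R$ the quotient $\Ga(d\pm x_j)/\Ga(d)^2$ increases to $1$. So the integral of $\De^+/G=\De_\tau^+/G_\tau$ is given by the same product, without the factors containing $d$. Therefore
\[
\fE(x,-\rho)=\frac1{G_\tau(x)}\prod_{j=0}^{n-1}\frac{\Ga(a+d'+jt)\Ga(b+d'+jt)\Ga(c+d'+jt)}{\Ga(a+b+c+d'+(n-1+j)t)}.
\]
By analytic continuation this holds whenever $\bt^\tau$ is regular. Since $G_{\si\tau}(\rho)=\prod_{j=0}^{n-1}\Ga(b+c+jt)\Ga(d'-a-jt)$, we obtain $\cE(x,\ga_0)=\mathcal K$.

The hypotheses ensure that $G_{\si\tau}$ is finite at every $\ga_\mu$. By Theorem \ref{thm:kernel}(c) with $X=\widehat T_i$, the functions $\cE(\cdot,\ga_\mu)$ satisfy \eqref{eq:rec} whenever $s_i\mu\neq\mu$. This recurrence determines them from the case $\mu=0$.
\end{proof}

\end{document}
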